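\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\title{The largest Erd\H{o}s-Ko-Rado sets in $2-(v,k,1)$ designs with $r>k^2/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the largest sets of pairwise intersecting blocks in a $2-(v,k,1)$ design, $k\geq4$, with replication number $r$. De Boeck showed that they are point-pencils if $r\geq k^2-3k+\frac34\sqrt k+2$, with two exceptions. We prove that for $r\geq k^2-2k\sqrt k+2k$ such a set is either a point-pencil or its intersection points form a projective plane. If $r\neq k^2-k+1$, it follows that only point-pencils occur for $r\geq k^2-2k^{5/4}+k$, and in the whole range above if $k$ is a prime power. For large $k$ we treat all $r>k^2/2$: another type of set can only occur if $r$ is close to a number $n^2+n+1$. This leaves only the point-pencils for at least five sixths of the admissible values of $r$ between $k^2/2$ and $k^2$.
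\end{abstract}

\section{Introduction}

\subsection{Block designs}

\begin{definition}
A $2-(v,k,1)$ \emph{design}, $v>k>1$, consists of a set of $v$ points and a family of $k$-subsets, the blocks, such that two distinct points lie on exactly one block.
\end{definition}

Each point lies on $r=\frac{v-1}{k-1}$ blocks, and Fisher's inequality states that $v\geq k^2-k+1$. The number of blocks is $vr/k$, so $k\mid r(r-1)$. Values of $r$ with this property are called \emph{admissible}.

\subsection{Erd\H{o}s-Ko-Rado theorems}

Erd\H{o}s, Ko and Rado \cite{ekr} determined the largest size of a family of pairwise intersecting $k$-subsets of a finite set. By analogy, a set of pairwise intersecting blocks of a design is called an \emph{Erd\H{o}s-Ko-Rado set}. The standard example is the \emph{point-pencil}, formed by the $r$ blocks through a point. Delsarte's clique bound shows that it has the largest possible size. We include a proof because the case of equality is our starting point.

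\begin{theorem}[{\cite{del}, \cite[Chapter 5]{gm}}]\label{delsarte}
An Erd\H{o}s-Ko-Rado set $\cS$ in a $2-(v,k,1)$ design with $r>k$ has at most $r$ blocks. If $|\cS|=r$, then each block outside $\cS$ meets exactly $k$ blocks of $\cS$.
\end{theorem}
\begin{proof}
Let $|\cS|=r$. Let $f(P)$ be the number of blocks of $\cS$ through $P$, and put $g=f-1$ and $g(B)=\sum_{P\in B}g(P)$. From $\sum f=rk$ and $\sum f(f-1)=r(r-1)$ we get $\sum g=r-1$ and $\sum g^2=(r-1)^2$. Summing over all blocks,
\[\sum_B g(B)^2=(r-1)\sum g^2+\Big(\sum g\Big)^2=r(r-1)^2.\]
Since $g(B)=r-1$ for $B\in\cS$, every other block has $g(B)=0$. Such a block meets exactly $k<r$ blocks of $\cS$, so $\cS$ cannot be extended.
\end{proof}

A design has the \emph{strict EKR property} if all its Erd\H{o}s-Ko-Rado sets of size $r$ are point-pencils. Rands \cite{ran} stated that this holds for $r>k^2-k+1$; proofs are in \cite{deb,gm}. For $r=k^2-k+1$ the only other sets of size $r$ are subplanes of order $k-1$ \cite[Exercise 5.7]{gm}. De Boeck went below this value.

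\begin{theorem}[{\cite[Corollary 5.6]{deb}}]\label{deboeck}
A $2-(v,k,1)$ design with $k\geq4$ and $r\geq k^2-3k+\frac34\sqrt k+2$ has the strict EKR property if $r\neq k^2-k+1$ and $(r,k)\neq(8,4)$.
\end{theorem}

This is the best general bound recorded in the recent article \cite{agkk}. There the case $(r,k)=(8,4)$ is removed using the classification of the $2-(25,4,1)$ designs, and the strict EKR property is proved for the designs of maximal arcs in Desarguesian planes. In the other direction, Goryainov and Konstantinova \cite{gk} found that it fails for Denniston's $2-(66,6,1)$ design. This design has $r=k^2/2-k+1$, a value which belongs to a series of putative examples described in \cite{agkk}.

So the natural question is whether the strict EKR property holds for all $r>k^2/2$ other than $k^2-k+1$. In this article we classify the largest Erd\H{o}s-Ko-Rado sets for $r\geq k^2-2k\sqrt k+2k$ (Theorem \ref{main1}), a range which contains that of Theorem \ref{deboeck}. For large $k$ we give a necessary condition for the failure of the strict EKR property that is valid for all $r>k^2/2$ (Theorem \ref{main2}). The answer to the question is then positive for $4\leq k\leq9$, and for most $r$ if $k$ is large. We do not settle it in general; see Remark \ref{open}. The consequences are collected in Corollaries \ref{overview}, \ref{density} and \ref{almostall}.

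\section{Some special Erd\H{o}s-Ko-Rado sets}

\begin{definition}
An Erd\H{o}s-Ko-Rado set $\cS$ is \emph{planar of order $n$}, $n\geq2$, if the points on at least two of its blocks, together with these blocks, form a projective plane of order $n$. Then $|\cS|=n^2+n+1$ and $n\leq k-1$.
\end{definition}

\begin{example}
The lines in a plane of $\PG(3,q)$ form a planar set of size $r$ with $n=k-1$. The $2-(66,6,1)$ design above contains planar sets of size $r=13$ with $n=k-3$, and also a set of size $13$ which is neither planar nor a point-pencil \cite{gk}.
\end{example}

\begin{lemma}\label{planar}
Suppose that a $2-(v,k,1)$ design with $r>k$ contains a planar set $\cS$ of order $n$ and size $r$. Put $t=k-1-n$. Then $k\mid t(t+1)(t^2+t+1)$ and $t\neq1$.
\end{lemma}
\begin{proof}
We have $r=n^2+n+1\equiv t^2+t+1\pmod k$, and $r$ is admissible. This gives the first statement.

Assume $t=1$. Each block of $\cS$ has exactly one point outside the plane; let $X$ be the set of these $r$ points. A block through two points of $X$ is not in $\cS$, so it meets exactly $k$ blocks of $\cS$. It cannot contain a point of the plane, since such a point is on $k-1$ blocks of $\cS$. Hence it is contained in $X$. So $X$ carries a $2-(r,k,1)$ design with $r<k^2-k+1$, contradicting Fisher's inequality.
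\end{proof}

\section{The counting arguments}

\begin{notation}\label{nota}
From now on $\cD$ is a $2-(v,k,1)$ design with $k\geq4$ and $r\geq k^2/2$, and $\cS$ is an Erd\H{o}s-Ko-Rado set of size $r$ in $\cD$ which is not a point-pencil. The \emph{weight} $f(P)$ of a point is the number of blocks of $\cS$ through it. The weight of a set of points is the sum of their weights. Two distinct points are \emph{joined} if they lie on a block of $\cS$. We put
\[K=r+k-1,\qquad m=\max_P f(P),\qquad t=k-m.\]
\end{notation}

The parameter $m$ is the parameter $k_{\cS}$ on which the case distinction in \cite{deb} is based.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] Each block of $\cS$ has weight $K$. Hence $\sum f=rk$, $\sum f^2=rK$ and $m>k/2$.
\item[(b)] If $B\in\cS$ and $P\notin B$, then exactly $k-f(P)$ points of $B$ are not joined to $P$. In particular $t\geq0$.
\item[(c)] Two distinct points $P$ and $Q$ with $f(P)+f(Q)>k$ are joined.
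\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) hold because two blocks of $\cS$ meet in exactly one point and $K>k^2/2$. Part (c) holds because blocks outside $\cS$ have weight $k$, by Theorem \ref{delsarte}.
\end{proof}

The next lemma uses standard eigenvalue techniques, see \cite{hae}. Its first inequality is the bound of Johnson \cite{joh} and Corr\'adi \cite{cor}.

\begin{lemma}\label{eigen}
Let $A$ be a set of $a\geq1$ pairwise joined points with average weight $\bar f$.
\begin{enumerate}
\item[(a)] We have $\bar f^2-r\leq r(\bar f-1)/a$ and $K-\bar f^2\leq K(k-\bar f)/a$.
\item[(b)] Assume that $a>k$ and $2\leq f\leq k-1$ on $A$. Define $\alpha$ and $\beta$ by $\sum_A\frac1{f-1}=\frac{a(1+\alpha)}{\bar f-1}$ and $\sum_A\frac1{k-f}=\frac{a(1+\beta)}{k-\bar f}$. Then
\begin{align*}
\bar f^2-r+\big(a(\bar f-1)-r+1\big)\alpha&\leq r(\bar f-1)/a,\\
K-\bar f^2+\big(a(k-\bar f)-k^2+K\big)\beta&\leq K(k-\bar f)/a.
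\end{align*}
\item[(c)] Let $A'$ be a set of points disjoint from $A$ and let $\eta>0$. If any $P\in A$ and $Q\in A'$ are joined and satisfy $f(P)f(Q)\leq(1-\eta)r$, then $|A||A'|\leq k^2/\eta^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N$ be the incidence matrix with rows indexed by $\cS$ and columns by the points. Then $NN^T=(k-1)I+J$, $f=N^T\mathbf 1$ and $\|f\|^2=rK$. So the matrix $E=N^TN-\frac1rff^T$ satisfies $Ef=0$, and its eigenvalues are $0$ and $k-1$. For every real vector $\phi$ it follows that
\[0\leq\phi^TE\phi\leq(k-1)\Big(\|\phi\|^2-\frac{(f^T\phi)^2}{rK}\Big).\]
For joined points $E_{PQ}=1-f(P)f(Q)/r$. With the characteristic vectors of $A$ and $A'$ we find $\eta|A||A'|\leq\chi_A^TE\chi_{A'}\leq k\sqrt{|A||A'|}$, which is (c).

Put $g=f-1$ and $c=k-f$. For $\phi$ supported on $A$, the two inequalities above read
\begin{equation}\label{forms}
\frac1r\Big(\sum f\phi\Big)^2\leq\Big(\sum\phi\Big)^2+\sum g\phi^2,\qquad
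\Big(\sum\phi\Big)^2\leq\frac1K\Big(\sum f\phi\Big)^2+\sum c\phi^2,
\end{equation}
where from here on all sums run over $A$. The choice $\phi=1$ gives (a).

For (b), first take $\phi=1-u/g$ with $u=(a-1)/(1+\sum1/g)$. Then $\sum\phi=u+1$, and both $\sum f\phi$ and $(\sum\phi)^2+\sum g\phi^2$ equal $\sum g-u(a-1)+1$. By \eqref{forms} this number is at most $r$, so
\[\Big(\sum g-r+1\Big)\Big(\sum\frac1g+1\Big)\leq(a-1)^2.\]
Substituting the definition of $\alpha$ and multiplying by $(\bar f-1)/a$ gives the first inequality.

Next, let $M$ be the positive definite matrix $\mathrm{diag}(c)+\frac1Kff^T$ indexed by $A$. Take $\phi=M^{-1}\mathbf1$ and $\gamma=\frac1K\sum f\phi$. Then $c\phi=1-\gamma f$ and
\[\sum\phi=\phi^TM\phi=K\gamma^2+\sum\frac{(1-\gamma f)^2}{c}.\]
By \eqref{forms} this number is at most $1$. Since $\sum1/c>1$, we have $\gamma\neq0$. Dividing by $\gamma^2$, we see that $z=k-1/\gamma$ satisfies
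\[\Big(\sum\frac1c-1\Big)z^2-2(a-k)z+\sum c-k^2+K\leq0.\]
The discriminant is therefore nonnegative: $(\sum c-k^2+K)(\sum1/c-1)\leq(a-k)^2$. Substituting the definition of $\beta$ and multiplying by $(k-\bar f)/a$ gives the second inequality.
\end{proof}

We call a weight $w$ \emph{intermediate} if $t<w<m$. For real $x>t$ we put
\[\Psi(x)=2k-1-t-x+(k-t-1)\frac{x(x-1)}{x-t}.\]
This function is convex, because $\frac{x(x-1)}{x-t}=x+t-1+\frac{t(t-1)}{x-t}$. Moreover,
\begin{equation}\label{psi}
\Psi(t+1)=(k-t-1)(t^2+t+2),\qquad\Psi\Big(\frac k2\Big)=\frac{k^2}2+\frac k2\Big(t+\frac{2(t-1)^2}{k-2t}\Big)-t-1.
\end{equation}

\begin{lemma}\label{inter}
Suppose that an intermediate weight occurs. Let $w$ be the largest one and put $x=\min\{k-w,k/2\}$. Then $t+1\leq x\leq k/2$, and
\[r\leq\Psi(x),\qquad r\leq k^2-k+1-x(k-x)-t(k-t).\]
\end{lemma}
\begin{proof}
The bounds on $x$ follow from $t+1\leq w\leq m-1$. Choose points $P$ and $Q$ of weights $m$ and $w$. They are joined by a block $B_0\in\cS$. A point not joined to $Q$ has weight at most $k-w<m$, hence at most $w^*=\min\{w,k-w\}$.

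Let $U_P$ and $U_Q$ be the sets of points outside $B_0$ which are joined to $P$ and to $Q$, respectively. The sum of $f-1$ over a block of $\cS$ is $r-1$. So the sums of $f-1$ over $U_P$ and $U_Q$ are $(m-1)(r-m)$ and $(w-1)(r-w)$, and all their terms are nonnegative. By Lemma \ref{basic}(b), $|U_P\setminus U_Q|=(m-1)(k-w)$. Taking the difference of the two sums gives $(m-w)(r+1-m-w)\leq(m-1)(k-w)(w^*-1)$, that is,
\begin{equation}\label{G}
r\leq m+w-1+(m-1)\frac{(k-w)(w^*-1)}{m-w}.
\end{equation}
Since $r\geq2k$, some block of $\cS$ contains neither $P$ nor $Q$. It has $t$ points not joined to $P$, of weight at most $t$, and $k-w$ points not joined to $Q$, of weight at most $w^*$. Ordering its points by weight, we find
\begin{equation}\label{L}
K\leq wm+(m-w)w^*+t^2.
\end{equation}
The right-hand sides of \eqref{G} and \eqref{L} increase with $w$ on $[1,k/2]$. So if $w<k/2$, both inequalities remain valid when $w$ and $w^*$ are replaced by $k/2$. In all cases we may thus substitute $k-x$ for $w$ and $x$ for $w^*$, which gives the lemma.
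\end{proof}

\begin{lemma}\label{nointer}
If no intermediate weight occurs and $\cS$ is not planar, then $k\leq(t+1)^2$ and $r\leq k^2-2k+1-2t(k-1-t)$.
\end{lemma}
\begin{proof}
Let $T$ be the set of points of weight $m$; they are pairwise joined. Let $a$ be the least number of points of $T$ on a block of $\cS$. Then
\[k^2/2<K\leq am+(k-a)t,\]
so $a>k/2\geq2$. In particular each block of $\cS$ misses a point of $T$, and hence contains at most $m$ points of $T$.

Assume $a=m$. For distinct $B,B'\in\cS$, choose $P\in T$ on $B'$ but not on $B$. The $m$ blocks of $\cS$ through $P$ are those joining $P$ to the points of $T\cap B$. So $B$ and $B'$ meet in a point of $T$. Then $\cS$ is planar of order $m-1$, a contradiction.

Hence $j=m-a\geq1$ and $K\leq m^2+t^2-j(m-t)$. This implies the bound on $r$. Since $|T|m\geq ra$, Lemma \ref{eigen}(a) gives
\[m^2-r\leq\frac{m(m-1)}a=m-1+\frac{j(m-1)}a<m-1+2j,\]
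so $K>m^2+t-2j$. Comparing the two bounds on $K$ yields $j(k-2t-2)<t^2-t$. This is impossible if $k>(t+1)^2$, because then $k-2t-2\geq t^2$.
\end{proof}

The second statement below also follows from the calculation for $k_{\cS}=k$ in \cite{deb}.

\begin{corollary}\label{both}
If $\cS$ is not planar, then $r\leq k^2-2k+2-2t(k-1-t)$. If moreover $t=0$, then $r\leq k^2/2$.
\end{corollary}
\begin{proof}
The first bound follows from Lemma \ref{nointer}, and from Lemma \ref{inter} with $x(k-x)\geq(t+1)(k-t-1)$. If $t=0$, an intermediate weight occurs by Lemma \ref{nointer}. Then $r\leq\max\{\Psi(1),\Psi(k/2)\}=k^2/2$ by convexity.
\end{proof}

\section{Classification results for $r\geq k^2-2k\sqrt k+2k$}

We write
\[r_0=k^2-2k\sqrt k+2k=(k-\sqrt k)^2+k=\frac{k^2}2+\frac k2(\sqrt k-2)^2.\]

\begin{theorem}\label{main1}
In a $2-(v,k,1)$ design with $k\geq4$ and $r\geq k^2-2k\sqrt k+2k$, every Erd\H{o}s-Ko-Rado set of size $r$ is a point-pencil or is planar.
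\end{theorem}
\begin{proof}
Assume that $\cS$ is neither. As $r_0\geq k^2/2$, the previous section applies. The bound in Corollary \ref{both} decreases with $t$ on $[0,\frac{k-1}2]$, and for $t=\sqrt k-1$ it equals $r_0+2-2\sqrt k<r_0$. Hence
\[k\geq(t+1)^2+1.\]
By Lemma \ref{nointer} an intermediate weight occurs. Let $w$ and $x$ be as in Lemma \ref{inter}.

We first show that $\Psi(t+1)<r_0$. By \eqref{psi}, $\Psi(t+1)=(k-u)(u^2-u+2)$ with $1\leq u=t+1\leq\sqrt{k-1}$. The derivative of this polynomial in $u$ is $k-u^2-2+2(u-1)(k-u)$. It is concave, and positive at $u=1$ and at $u=\sqrt{k-1}$. So the polynomial increases on this interval, and
\[\Psi(t+1)\leq k^2+2k-1-(2k+1)\sqrt{k-1}<r_0.\]
The last step uses $(2k+1)^2(k-1)=4k^3-3k-1>(2k\sqrt k-1)^2$.

Consequently $x\neq t+1$, so $x\geq\min\{t+2,k/2\}$. By convexity also $r\leq\Psi(k/2)$, which implies
\begin{equation}\label{small}
(\sqrt k-2)^2\leq t+\frac{2(t-1)^2}{k-2t}-\frac{2t+2}k.
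\end{equation}
We distinguish three cases.
\begin{itemize}
\item Let $t\geq3$. Then $\sqrt k-2>t-1$ and $k-2t\geq11$. So \eqref{small} gives $\frac9{11}(t-1)^2<t$, which is false.
\item Let $t\in\{1,2\}$. Then \eqref{small} and $k>(t+1)^2$ leave six pairs $(k,t)$. In each of them the second inequality of Lemma \ref{inter}, with $x\geq\min\{t+2,k/2\}$, contradicts $r\geq r_0$:
\[\begin{array}{c|cccccc}
(k,t)&(5,1)&(6,1)&(7,1)&(10,2)&(11,2)&(12,2)\\\hline
\text{upper bound on }r&10&17&25&51&65&81\\
\lceil r_0\rceil&13&19&26&57&71&85
\end{array}\]
\item Let $t=0$. Then $k=4$, $r=8$ and $x=2$, so no point has weight $3$. A block of $\cS$ has weight $11$, so its points have weights $4,4,2,1$. There are thus $8\cdot2/4=4$ points of weight $4$. But each of them is joined to four others, a contradiction.\qedhere
\end{itemize}
\end{proof}

The same lemmas apply slightly below $r_0$. The next case is one for which an example was sought, without success, in \cite{agkk}.

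\begin{lemma}\label{232}
Every $2-(232,8,1)$ design has the strict EKR property.
\end{lemma}
\begin{proof}
Here $r=33$, so a set $\cS$ as in Notation \ref{nota} is not planar. Corollary \ref{both} forces $t=1$, and by Lemma \ref{nointer} an intermediate weight occurs. Lemma \ref{inter} gives $33\leq\Psi(x)=14+5x$, so $x=4$. Hence each weight is $7$ or at most $4$. A block of $\cS$ has weight $40$, so it contains at least three points of weight $7$. There are thus at least $99/7>14$ such points, whereas Lemma \ref{eigen}(a) allows at most $12$.
\end{proof}

We collect the results of this section.

\begin{corollary}\label{overview}
A $2-(v,k,1)$ design with $k\geq4$ and $r\neq k^2-k+1$ has the strict EKR property in each of the following cases.
\begin{enumerate}
\item[(a)] $r\geq k^2-2k\sqrt k+2k$ and $r$ is not of the form $n^2+n+1$.
\item[(b)] $r\geq k^2-2k\sqrt k+2k$ and $k$ is a prime power.
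\item[(c)] $r\geq k^2-2k^{5/4}+k$.
\item[(d)] $r>k^2/2$ and $k\leq9$.
\end{enumerate}
\end{corollary}
\begin{proof}
The bound in (c) is at least $r_0$. For $k\leq9$, the only admissible pair with $k^2/2<r<r_0$ is $(r,k)=(33,8)$, which is covered by Lemma \ref{232}. So we may assume $r\geq r_0$, and by Theorem \ref{main1} we only have to exclude a planar set of size $r$. This proves (a).

Suppose there is such a set, of order $n=k-1-t$. By Lemma \ref{planar}, $t\geq2$ and $k\mid t(t+1)(t^2+t+1)$. In particular $k\geq5$. Also $(t+1)^2<k$, since $n\leq k-\sqrt k$ would give $r<r_0$. This excludes (d), because now $k>9$. It also excludes (b), because $t$, $t+1$ and $t^2+t+1$ are pairwise coprime and smaller than $k$.

For (c), put $z=k^{1/4}$. From $k<(t^2+t+1)^2\leq(t+\frac34)^4$ we get $t>z-\frac34$. Hence
\[r=\Big(k-t-\frac12\Big)^2+\frac34<k^2-2kz+\frac k2+\Big(z-\frac14\Big)^2+\frac34\leq k^2-2kz+k,\]
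where the last step uses $k\geq5$. This is a contradiction.
\end{proof}

\begin{remark}
The proof of Theorem \ref{main1} only uses that $\cS$ consists of $r$ sets of size $k$, pairwise meeting in one point, for which Lemma \ref{basic}(c) holds. For such families the term $2k\sqrt k$ is optimal. Take the lines of $\AG(2,q^2)$. Identify each parallel class with the point set of its own copy of $\AG(2,q)$. For each line of this copy, add a new point to the corresponding $q$ members of the class. The resulting family has $k=q^2+q+1$ and satisfies Lemma \ref{basic}(c), since the old points have weight $q^2+1$ and the new ones weight $q$. It is not planar, and its size is $q^4+q^2>k^2-2k\sqrt k+k-1$.
\end{remark}

\section{Results for $r>k^2/2$}

In this section $r>k^2/2$ and $k$ is large. All asymptotic notation refers to $k\to\infty$ and is uniform in $\cD$ and $\cS$.

\begin{notation}\label{nota2}
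Let $\mu$ be the positive real number with $\mu^2-\mu+1=r$, and put
\[d=k-\mu,\qquad p=\frac d\mu,\qquad\eps=\frac{d^2}{\mu^2-kd}=\frac{p^2}{1-p-p^2}.\]
A point is \emph{heavy} if its weight exceeds $k/2$, and \emph{light} otherwise. Let $H$ be the set of heavy points, $h=|H|$, and let $\bar f$ and $\sigma^2$ be the mean and the variance of $f$ on $H$.
\end{notation}

The heavy points are pairwise joined. In the next two lemmas we assume that $\cS$ is not planar. Then $t\geq1$ by Corollary \ref{both}. Theorem \ref{main1} gives $r<r_0<(k-\sqrt k+1)^2$, so $d>\sqrt k-2$ tends to infinity. Since $\mu>k/\sqrt2$, we also have
\begin{equation}\label{range}
0<p<\sqrt2-1,\qquad p^2<\eps<\sqrt2-1,\qquad\mu^2-kd>(\sqrt2-1)\mu^2.
\end{equation}

\begin{lemma}\label{many}
If $\cS$ is not planar and $k$ is large, then $h\geq k^2/1000$.
\end{lemma}
\begin{proof}
Put $L=\sum_{P\notin H}f(P)(k/2-f(P))\geq0$. By Lemma \ref{basic}(a),
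\begin{equation}\label{excess}
\sum_{P\in H}f(P)(f(P)-k/2)=r(K-k^2/2)+L.
\end{equation}
Each term on the left is at most $k^2/2$. This proves the lemma if $r\geq0.501k^2$, so assume $r<0.501k^2$.

The points not joined to a fixed point of weight $m$ have total weight $(r-m)t$, and each has weight at most $t$. As $1\leq t\leq\frac{k-1}2$, it follows that
\[L\geq(r-m)t(k/2-t)\geq(r-m)(k-1)/4\geq0.12k^3.\]
Let $H_1$ be the set of points of weight at least $0.99k$. Lemma \ref{eigen}(a) gives $|H_1|\leq1.05k$, so $H_1$ contributes at most $0.525k^3$ to the left-hand side of \eqref{excess}. Since $r(K-k^2/2)\geq k^2(k-1)/2$, the contribution of $H\setminus H_1$ is at least $L-0.03k^3\geq\frac34L$. In particular $|H\setminus H_1|\geq0.18k$.

Let $H_2$ consist of $\lceil\sqrt k\rceil$ points of largest weight in $H\setminus H_1$, and let $k/2+\lambda$ be the least weight in $H_2$. Then $\frac34L\leq O(k^{5/2})+hk\lambda$, hence
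\[hk\lambda\geq\tfrac23L.\]
A light point of weight more than $k/2-\lambda$ is joined to every point of $H_2$, and the product of the two weights is less than $0.99r$. By Lemma \ref{eigen}(c) there are $O(k^{3/2})$ such light points. The other light points therefore have total weight at least $rk-hk-O(k^{5/2})$, and so
\[L\geq\lambda\big(rk-hk-O(k^{5/2})\big).\]
Together these give $h\geq\frac23(r-h)-O(k^{3/2})$, so $h\geq r/3$.
\end{proof}

We now apply Lemma \ref{eigen}(b) to $H$. Put
\[e=\frac rh-1,\qquad Z=\bar f^2-\bar f+1-r=(\bar f-\mu)(\bar f+\mu-1).\]
Since $K-\bar f^2=k-\bar f-Z$, the two inequalities become
\begin{align}
Z+\big(h(\bar f-1)-r+1\big)\alpha&\leq(\bar f-1)e,\label{up}\\
-Z+\big(h(k-\bar f)-k^2+K\big)\beta&\leq(k-\bar f)\Big(e+\frac{k-1}h\Big).\label{down}
\end{align}
By Lemma \ref{eigen}(a) they also hold with the terms in $\alpha$ and $\beta$ omitted.

\begin{lemma}\label{sharp}
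If $\cS$ is not planar, then $\bar f=\mu+O(1)$ and $e\leq(1+o(1))\eps$.
\end{lemma}
\begin{proof}
Lemma \ref{many} gives $e=O(1)$. By \eqref{up} and \eqref{down} without $\alpha$ and $\beta$, we have $Z=O(k)$, and so $\bar f=\mu+O(1)$. The coefficient of $\alpha$ in \eqref{up} is positive and of order $k^3$. Moreover
\[\alpha=\frac1h\sum_H\frac{(f-\bar f)^2}{(f-1)(\bar f-1)}\geq\frac{\sigma^2}{k^2}.\]
Hence $\sigma^2=O(1)$. By Chebyshev's inequality there is an absolute constant $C$ such that at least $h/2$ heavy points satisfy $|f-\mu|\leq C$.

Put $s=d+C$. A light point of weight more than $s$ is joined to each of these heavy points, and the product of the two weights is at most $(\mu+C)k/2\leq\frac34r$. By Lemmas \ref{eigen}(c) and \ref{many} there are only $O(1)$ such light points. Consequently,
\[r(K-ks)=\sum_Pf(P)(f(P)-s)\leq h\big(\bar f^2-s\bar f+\sigma^2\big)+O(k^2).\]
We divide by $h$ and use $\bar f^2-s\bar f=K-ks+(k-\bar f)(s-1)+Z$. This gives
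\[e(K-ks)\leq(k-\bar f)(s-1)+Z+O(1).\]
As $Z\leq(\bar f-1)e$, we obtain $e(K-ks-\bar f+1)\leq(1+o(1))d^2$. Finally $K-ks-\bar f+1=\mu^2-kd+O(k)$, which is $(1+o(1))(\mu^2-kd)$ by \eqref{range}.
\end{proof}

\begin{theorem}\label{main2}
There is an absolute constant $k_0$ with the following property. Let $\cD$ be a $2-(v,k,1)$ design with $k\geq k_0$ and $r>k^2/2$, and let $\mu$ and $\eps$ be as in Notation \ref{nota2}. If $\cD$ does not have the strict EKR property, then there is an integer $n$ with
\[-\tfrac34\eps\leq n+1-\mu\leq\tfrac43\eps.\]
In particular, $r=n^2+n+1+O\big((k^2-r)^2/k^3\big)$.
\end{theorem}
\begin{proof}
Let $\cS$ be as in Notation \ref{nota}. If $\cS$ is planar, then $\mu$ is an integer and we are done. Otherwise, let $n+1$ be an integer nearest to $\bar f$, and put
\[\theta=|\bar f-n-1|\leq\tfrac12,\qquad\Theta=\theta(1-\theta),\qquad\xi=\bar f-\mu.\]

We first bound $\alpha$ and $\beta$ from below. For positive integers $z$ and $l$ we have $(z-l)(z-l-1)\geq0$, that is, $\frac1z\geq\frac{2l+1-z}{l(l+1)}$. Average this over $H$ with $z=f-1$ and $l=\lfloor\bar f-1\rfloor$, and then with $z=k-f$ and $l=\lfloor k-\bar f\rfloor$. This gives
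\[\alpha\geq\frac\Theta{\bar f^2}=(1+o(1))\frac\Theta{\mu^2},\qquad\beta\geq\frac\Theta{(k-\bar f+1)^2}=(1+o(1))\frac\Theta{d^2}.\]
Since $0<k^2-K=d(k+\mu-1)\leq2kd$, the coefficients of $\alpha$ in \eqref{up} and of $\beta$ in \eqref{down} are $(1+o(1))h\mu$ and $(1+o(1))hd$. By Lemma \ref{sharp} and \eqref{range}, $h\geq(1-o(1))\mu^2/\sqrt2$. Dividing \eqref{up} and \eqref{down} by $\bar f+\mu-1=(2+o(1))\mu$, we find
\begin{align*}
\xi&\leq(1+o(1))\frac\eps2-(1-o(1))\frac\Theta{2\sqrt2},\\
-\xi&\leq(1+o(1))\frac{p\eps}2+O\Big(\frac pk\Big)-(1-o(1))\frac\Theta{2\sqrt2\,p}.
\end{align*}
Here $p<\sqrt2-1$ and $p/k\leq p^2/d=o(\eps)$. So for large $k$,
\[\xi\leq0.501\eps-0.353\Theta,\qquad-\xi\leq0.208\eps-0.853\Theta.\]
Adding these gives $\Theta\leq0.588\eps<0.42\cdot0.58$. Therefore $\theta<0.42$ and $\theta\leq1.725\Theta$. We conclude that
\begin{align*}
n+1-\mu&\leq\theta+\xi\leq0.501\eps+1.372\Theta\leq\tfrac43\eps,\\
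\mu-n-1&\leq\theta-\xi\leq0.208\eps+0.872\Theta\leq\tfrac34\eps.
\end{align*}
The last statement follows from $n^2+n+1-r=(n+1-\mu)(n+\mu)$ and $\eps=O(d^2/k^2)$, since $d\leq(k^2-r)/k$.
\end{proof}

By \eqref{range}, the interval in Theorem \ref{main2} has length $\frac{25}{12}\eps<0.87$. So the theorem gives a restriction throughout the range $k^2/2<r<k^2-k+1$. We show that it is also a restriction on the admissible values. Call $r$ \emph{exceptional} for $k$ if some $2-(r(k-1)+1,k,1)$ design does not have the strict EKR property.

\begin{corollary}\label{density}
Let $0<\delta\leq\frac12$ and let $k$ be large in terms of $\delta$. Among the admissible $r$ with $(1-\delta)k^2<r\leq k^2$, the proportion of exceptional values is at most $\frac23\delta^2$. For $\delta=\frac12$ it is thus at most $\frac16$.
\end{corollary}
\begin{proof}
The admissible values form a union of residue classes modulo $k$, so it suffices to treat each class $r=kj+a$, $0\leq a<k$. As a function of $j$, $\mu=\frac12+\sqrt{kj+a-3/4}$ has a second derivative of order $1/k$ in absolute value in our range.

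Van der Corput's estimate \cite[Theorem 5.9]{tit} states that if $|F''|$ is of order $\lambda$ on an interval $I$ of length at least $1$, then $\sum_{j\in I}\exp(2\pi iF(j))=O(|I|\lambda^{1/2}+\lambda^{-1/2})$. So for each fixed integer $l\neq0$, the sum of $\exp(2\pi il\mu)$ over any subinterval is $O(\sqrt k)$. By Weyl's criterion the pairs $(1-r/k^2,\ \mu\bmod1)$ become equidistributed in $[0,\delta]\times\mathbb R/\mathbb Z$, uniformly in $a$.

Write $u=1-r/k^2$ and $\tau=1-\sqrt{1-u}$. Then $\eps=u^2G(u)+o(1)$, where
\[G(u)=\frac1{(2-\tau)^2(1-3\tau+\tau^2)}\]
is increasing on $[0,\frac12]$. By Theorem \ref{main2} the proportion is, up to $o(1)$, at most
\[\frac{25}{12\delta}\int_0^\delta u^2G(u)\,du\leq\frac{50\delta^2}3\int_0^{1/2}u^2G(u)\,du=\frac{50\delta^2}3\int_0^{1-1/\sqrt2}\frac{2\tau^2(1-\tau)}{1-3\tau+\tau^2}\,d\tau.\]
The last integral equals $0.0369\ldots$, which is less than $\frac1{25}$.
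\end{proof}

For most block sizes, the exponents in Corollary \ref{overview} can be improved further.

\begin{corollary}\label{almostall}
Let $\eta>0$. For all $k$ outside a set of density zero, every $2-(v,k,1)$ design with $r\geq k^2-k^{5/3-\eta}$ and $r\neq k^2-k+1$ has the strict EKR property.
\end{corollary}
\begin{proof}
Let $X\leq k\leq2X$ with $X$ large, and suppose that such a value $r$ is exceptional. Then $r<k^2-k+1$ by Theorem \ref{main1}, so $d>0$, and $d=O(X^{2/3-\eta})$. Take $n$ from Theorem \ref{main2} and put $l=k-1-n$ and $j=n^2+n+1-r$. Then $l=d+O(d^2/k^2)=(1+o(1))d$, so the integer $l$ is positive. Also $j=O(l^2/X)=o(l)$.

Now $r$ is congruent modulo $k$ to $z=l^2+l+1-j$, and $2\leq z\leq X^2$. So $k$ divides the nonzero integer $z(z-1)$, which has $X^{o(1)}$ divisors. There are $O(X^{2/3}+X^{1-3\eta})$ pairs $(l,j)$. Hence there are only $o(X)$ possibilities for $k$.
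\end{proof}

\begin{remark}\label{open}
Two things separate these results from the strict EKR property for all $r>k^2/2$ with $r\neq k^2-k+1$. First, we cannot exclude the planar sets of order $n\leq k-3$ allowed by Lemma \ref{planar}, for instance a planar set of order $11$ in a $2-(1730,14,1)$ design. Second, for $k\geq10$ and $r<r_0$ we have not shown that every set of size $r$ is planar or a point-pencil. There we only have Theorem \ref{main2}, which requires $k$ to be large.
\end{remark}

\end{document}
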